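\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\fnorm}[1]{\|\widehat{#1}\|_1}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sel}{sel}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\signmon}{\mon_{\pm}}
\newcommand{\signrank}{\rank_{\pm}}

\title{On the Sign-Rank and the Sign Monomial Complexity\\ of XOR Functions}
\author{Claude}
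\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the sign-rank of an xor function $f(x\oplus x')$ can be exponentially smaller than the sign monomial complexity of $f$. We give an explicit total function on $n$ bits for which the first quantity is at most $n^3$ and the second is $2^{\Omega(\sqrt n/\log^4 n)}$. Thus the Fourier analytic characterization of unbounded-error communication complexity, known for symmetric functions \cite{AFK17}, fails in general, and the simulation of protocols by parity decision trees \cite{HHL18} has no unbounded-error analog. The same method shows that it has no nondeterministic analog.
\end{abstract}

\section{Introduction}

Every Boolean function $f:\zo^n\to\zo$ defines a two-party \emph{xor function} $F(x,x')=f(x\oplus x')$. The Fourier basis diagonalizes the matrix of $F$, so one hopes to answer any question about the communication complexity of $F$ by looking at the spectrum of $f$.

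For most measures this hope is justified. The rank of $F$ equals the number of monomials of $f$. The approximate rank agrees with the approximate monomial complexity up to a factor $O(n)$ and a small change in the error (see \cite{BS92,AFK17}). The discrepancy of $F$ is determined by the threshold weight of $f$ \cite{CM17}. The deterministic communication complexity of $F$ is polynomially related to the parity decision tree depth of $f$ \cite{HHL18}. This dictionary underlies both the work on the log rank conjecture for xor functions (see \cite{Zha26}) and the refutation of the log approximation rank conjecture \cite{CMS20}.

This paper is about an entry that has been missing. The \emph{sign-rank} of $F$, which determines its unbounded-error communication complexity \cite{PS86}, is at most the \emph{sign monomial complexity} of $f$, the least number of monomials in a polynomial whose sign gives $f$. We ask whether a converse holds: are the logarithms of the two quantities polynomially related, up to factors of $\log n$?

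Earlier results are consistent with such a converse. Ada, Fawzi and Kulkarni \cite{AFK17} proved it for all symmetric functions, by estimating both logarithms in terms of one combinatorial parameter. Their estimate of the sign-rank, found independently by Hatami and Qian \cite{HQ17}, settled a conjecture of Zhang and Shi \cite{ZS09}. Also, Bruck's general lower bound on the sign monomial complexity \cite{Bru90} turns out to be a lower bound on the sign-rank, by Forster's theorem \cite{For02}. In the other direction, the equality function has constant sign-rank but needs $n$ monomials, and G\"o\"os, Harms, Imbach and Sokolov \cite{GHIS25} showed that the sign-rank remains constant for $k$-Hamming distance with any fixed $k$. These examples have polynomial sign monomial complexity, so they cost only an additive $O(\log n)$. We are not aware of any earlier superpolynomial gap.

We show that the converse is false, by an exponential margin. We prove the following.
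\begin{itemize}
\item Theorem~\ref{thm:robust}: a sign representation with few monomials that tolerates a few input errors can be converted to one of small weight.
\item Theorem~\ref{thm:main} (the main result): an explicit total function with sign monomial complexity $2^{\Omega(\sqrt n/\log^4 n)}$ whose xor function has sign-rank at most $n^3$.
\item Theorem~\ref{thm:cover}: a similar gap between rectangle covers of $F$ and polynomials that vanish on the zeros of $f$.
\end{itemize}

For communication complexity, this has two consequences.
\begin{itemize}
\item Corollary~\ref{cor:upp}: unbounded-error protocols for total xor functions can be exponentially cheaper than unbounded-error parity decision trees.
\item Corollary~\ref{cor:np}: the same holds for nondeterministic protocols and parity certificates.
\end{itemize}

The proof has three parts. (i) Two players can \emph{exactly} decode a repetition code of length $m$ from about $\sqrt m$ errors, using $O(\log m)$ bits. So sign-rank stays small when we protect the inputs of a halfspace with a code. (ii) A polynomial with few monomials cannot do this: tolerating errors forces it to have small weight, and some halfspaces need exponential weight. (iii) The first two parts give a partial function. We make it total by appending a certificate that there are few errors. Certificates are also used to remove promises in the cheat sheet method \cite{ABK16,Gav26}, where they are hidden among many cells. Ours is in plain view, but averaging over all correct certificates removes it from any sparse polynomial at a small cost.

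\section{Preliminaries}

The tools in this section are known or are variants of known ones. We include proofs in order to have them in the exact form that we need.

\subsection*{General notation}

Logarithms are to base 2, and $[n]=\{1,\dots,n\}$. The Hamming weight of a string $u$ is $|u|$. We identify $\zo^n$ with $\F_2^n$, and a map between such spaces is \emph{linear} if it is linear over $\F_2$. For $u\in\zo^m$, let $\maj(u)=1$ if $|u|>m/2$ and $\maj(u)=0$ otherwise. Let
\[
\delta(u)=\min\{|u|,\,m-|u|\}
\]
be the distance from $u$ to the nearest constant string. The \emph{selector} $\sel(\sigma,\alpha,\beta)$ is the three-bit function equal to $\alpha$ if $\sigma=0$ and to $\beta$ if $\sigma=1$.

\subsection*{Fourier analysis}

The \emph{monomials} are the functions $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$ for $S\subseteq[n]$. Each $\phi:\zo^n\to\R$ has a unique expansion $\phi=\sum_S\widehat\phi(S)\chi_S$. We write $\mon(\phi)$ for the number of non-zero coefficients and $\fnorm{\phi}=\sum_S|\widehat\phi(S)|$. The measure $\mon$ is subadditive and submultiplicative. It does not increase if we fix variables or compose with a linear map. The selector has five monomials, one of which is constant.

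\begin{proposition}[Folklore]\label{prop:uncertainty}
If $\phi$ is not identically zero, then $\Pr_x[\phi(x)\ne0]\ge 1/\mon(\phi)$.
\end{proposition}
\begin{proof}
Each coefficient is at most $\E|\phi|\le\Pr[\phi\neq0]\max|\phi|$ in absolute value, and $\max|\phi|\le\fnorm{\phi}$.
\end{proof}

Throughout the paper $m=2^a$ with $a\ge4$. We index the coordinates of $u\in\zo^m$ by the vertices of the $a$-dimensional hypercube, and let $\calE$ be the set of its $am/2$ edges. For $\ell=\{j,j'\}\in\calE$, put $c_\ell(u)=u_j\oplus u_{j'}$, and let $\cut(u)=\sum_{\ell\in\calE}c_\ell(u)$.

\begin{proposition}\label{prop:cut}
For $u\in\zo^m$ we have $\delta(u)\le\cut(u)\le a\,\delta(u)$. Moreover, a real polynomial of degree at most $d$ in the bits $c_\ell(u)$ has at most $(am)^d$ monomials as a function of $u$.
\end{proposition}
\begin{proof}
The Poincar\'e inequality for the hypercube \cite[Section 2.3]{OD14} says that $\cut(u)\ge 2|u|(m-|u|)/m$, which is at least $\delta(u)$. Every cut edge meets a vertex holding the minority value, so $\cut(u)\le a\,\delta(u)$. Finally $c_\ell=(1-\chi_\ell)/2$, and there are at most $(|\calE|+1)^d\le(am)^d$ products of at most $d$ of the $\chi_\ell$.
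\end{proof}

\subsection*{Sign representation}

A function $\phi$ \emph{sign-represents} $f:\zo^n\to\zo$ if $\phi>0$ on $f^{-1}(1)$ and $\phi<0$ on $f^{-1}(0)$. The \emph{sign monomial complexity} $\signmon(f)$ is the least $\mon(\phi)$ over all such $\phi$. The \emph{threshold weight} $\wt(f)$ is the least $\fnorm{\phi}$ over all such $\phi$ that satisfy $|\phi|\ge1$ everywhere.

Halfspaces can have very large threshold weight. This goes back to Goldmann, H{\aa}stad and Razborov \cite{GHR92}, and the use of random weights is in the spirit of Sherstov's work on halfspaces (see \cite{She21}).

\begin{proposition}\label{prop:halfspace}
For every large $N$ there are integers $w_1,\dots,w_N,\theta$ in $[0,2^{2N})$ such that the function $h:\zo^N\to\zo$, equal to $1$ exactly when $\sum_iw_ib_i>\theta$, has $\wt(h)\ge2^{\Omega(N)}$.
\end{proposition}
\begin{proof}
Let $W=\lfloor2^{N/100}\rfloor$, choose $w_1,\dots,w_N\in[W]$ uniformly and independently, and put $X(b)=\sum_iw_ib_i$. For $S\subseteq[N]$ and an integer $k$, let $p_S(k)=\E_b[\chi_S(b)\mathbf 1_{X(b)=k}]$. This is the coefficient of $\zeta^k$ in $\prod_i(1\pm\zeta^{w_i})/2$, where the sign is minus exactly for $i\in S$. Multiplying by $1-\zeta^2$ and integrating over the unit circle gives, for all $S$ and $k$,
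\[
|p_S(k+2)-p_S(k)|\le I:=\int_0^1 2|\sin2\pi\tau|\prod_{i=1}^N\psi(\tau w_i)\,d\tau,
\]
where $\psi(\xi)=\max\{|\cos\pi\xi|,|\sin\pi\xi|\}$.

The set of $\tau$ with $|\sin2\pi\tau|<2/W$ has measure at most $2/W$, so it contributes at most $8/W^2$ to $I$. For any other $\tau$, summing a geometric series gives $\E\cos(4\pi\tau w_i)\le1/(W|\sin2\pi\tau|)\le1/2$. Since
\[
\psi(\xi)^2=\frac{1+|\cos2\pi\xi|}{2}\le\frac{7+\cos4\pi\xi}{8},
\]
it follows that $\E\,\psi(\tau w_i)\le(15/16)^{1/2}$. Hence $\E I\le8/W^2+2(15/16)^{N/2}\le10/W^2$. Fix weights with $I\le10/W^2$, and choose $\theta\in\{0,\dots,NW\}$ with $\Pr_b[X(b)=\theta]\ge1/(NW+1)$.

If $\phi$ sign-represents $h$ and $|\phi|\ge1$, then
\[
\frac1{NW+1}\le\E_b\big[\phi(b)(\mathbf 1_{X(b)=\theta+2}-\mathbf 1_{X(b)=\theta})\big]\le\fnorm{\phi}\cdot I.
\]
So $\fnorm{\phi}\ge W^2/(10(NW+1))=2^{\Omega(N)}$.
\end{proof}

We also use the restriction argument of Krause and Pudl\'ak. Let $\phi(z,\sigma,\alpha,\beta)$ be a real function with $\sigma,\alpha,\beta\in\zo^K$. For a fixed $\sigma$ and $y\in\zo^K$, let $\phi_\sigma(z,y)$ be the average of $\phi(z,\sigma,\alpha,\beta)$ over the $2^K$ pairs $(\alpha,\beta)$ such that $\sel(\sigma_k,\alpha_k,\beta_k)=y_k$ for all $k$.

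\begin{proposition}[\cite{KP97}]\label{prop:selector}
Suppose $\mon(\phi)\le s$ and let $d\ge1$ be an integer. Then $\mon(\phi_\sigma)\le s$ for every $\sigma$. For all but at most an $s2^{-d}$ fraction of the strings $\sigma$, every monomial of $\phi_\sigma$ contains at most $d$ of the variables $y_k$.
\end{proposition}
\begin{proof}
A monomial that contains an unselected bit $\alpha_k$ or $\beta_k$ averages to zero. Any other monomial becomes, up to sign, a monomial in $z$ and $y$, which contains $y_k$ only if the original one contains $\alpha_k$ or $\beta_k$. If this happens for more than $d$ values of $k$, then for a random $\sigma$ the monomial avoids all unselected bits with probability at most $2^{-d}$. Take a union bound.
\end{proof}

\subsection*{Codes}

The next code is the usual low-degree extension, decoded along lines \cite{BFLS91}. It contains a repetition code of length $m$ for each of $N$ bits, and yet its length is close to $m$.

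\begin{proposition}\label{prop:code}
Let $N\le\sqrt m$. There are an integer $L$ with $m\le L\le16a^4m$, a linear map $C:\zo^N\to\zo^L$, and for each $i\in[N]$ a linear map $z\mapsto z^{(i)}$ from $\zo^L$ to $\zo^m$, with the following property. If $z=C(b)\oplus e$, then at most $|e|$ coordinates of $z^{(i)}$ differ from $b_i$. All the maps are computable in time polynomial in $m$.
\end{proposition}
\begin{proof}
Let $\kappa$ be the least power of two with $\kappa\ge a$, and let $q=\kappa^2$. Let $r$ be the least integer with $q^{r-1}\ge m$, and let $L=q^r$. Then $r\le a\le\kappa$ and $m\le L\le q^2m\le16a^4m$.

Take $H\subseteq\F_q$ of size $\kappa$. As $\kappa^r\ge\sqrt m$, we can pick distinct points $p_1,\dots,p_N\in H^r$. For $b\in\zo^N$, let $G_b$ be the polynomial of degree less than $\kappa$ in each variable that equals $b_i$ at $p_i$ and vanishes on the rest of $H^r$. Its total degree is at most $r(\kappa-1)\le q-2$. Fix a linear map $\lambda:\F_q\to\F_2$ with $\lambda(1)=1$, and set $C(b)=(\lambda(G_b(p)))_{p\in\F_q^r}$.

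A univariate polynomial of degree at most $q-2$ sums to zero over $\F_q$. So for any line through $p_i$, the xor of $C(b)$ over the other points of the line is $b_i$. There are at least $q^{r-1}\ge m$ such lines. Choose $m$ of them, and let the coordinates of $z^{(i)}$ be the corresponding xors of $z$. The lines meet only at $p_i$, so one error in $z$ changes at most one coordinate of $z^{(i)}$.
\end{proof}

\subsection*{Two-party functions}

For $f:\zo^n\to\zo$, let $F^\oplus_f$ denote both the function $(x,x')\mapsto f(x\oplus x')$ and its matrix. Its \emph{sign-rank} $\signrank(F^\oplus_f)$ is the least rank of a real matrix that is positive where $F^\oplus_f$ is $1$ and negative where it is $0$. For any real $\phi$, the matrix $\phi(x\oplus x')$ has rank $\mon(\phi)$. Therefore
\begin{equation}\label{eq:easy}
\signrank(F^\oplus_f)\le\signmon(f).
\end{equation}
Rank is subadditive, and it is submultiplicative under entry-wise products.

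Our source of protocols that do not come from sparse polynomials is the following proposition. It is a form of Ruzsa's niveau set construction \cite{Ruz91}. Podolskii and Sluch \cite{PS24} found gaps of this kind between communication and parity queries for \emph{partial} xor functions.

\begin{proposition}\label{prop:decoder}
There is a function $B:\zo^m\times\zo^m\to\zo$, of rank at most $m+1$ and deterministic communication complexity at most $a+2$, such that
\[
\delta(u\oplus u')<\sqrt m/2\quad\Longrightarrow\quad B(u,u')=\maj(u\oplus u').
\]
\end{proposition}
\begin{proof}
For $\xi\in\zo^a$, let $A_\xi(u)=\sum_{j\in\zo^a}(-1)^{u_j+\langle\xi,j\rangle}$. By Parseval's identity $\sum_\xi A_\xi(u)^2=m^2$, so we can choose $\xi(u)$ with $|A_{\xi(u)}(u)|\ge\sqrt m$. With the convention $\sgn(0)=1$, define $B$ by
\[
1-2B(u,u')=\sum_{\xi\in\zo^a}\big(\mathbf 1_{\xi(u)=\xi}\,\sgn A_\xi(u)\big)\cdot\sgn A_\xi(u').
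\]
The right side has rank at most $m$. To compute it, the first player sends $\xi(u)$ and one sign, and the second replies with the answer. If $\delta(u\oplus u')<\sqrt m/2$ and $b=\maj(u\oplus u')$, then $|A_\xi(u')-(-1)^bA_\xi(u)|\le2\delta(u\oplus u')<\sqrt m$ for all $\xi$. For $\xi=\xi(u)$ the product of the two signs is therefore $(-1)^b$.
\end{proof}

\section{Main Results}

A polynomial with few monomials is determined by its values on a small Hamming ball; over finite fields this is classical \cite{CDGK91,RB91}. We begin with a quantitative version over the reals.

\begin{lemma}\label{lem:ball}
Let $D\ge0$ be an integer and let $P:\zo^L\to\R$ have $\mon(P)\le2^D$. Then for every $z\in\zo^L$,
\[
\fnorm{P}\le(2L+1)^D\max_{|e|\le D}|P(z\oplus e)|.
\]
\end{lemma}
\begin{proof}
Translation changes only the signs of the coefficients, so assume $z=0$, and call the maximum $\mu$. We use induction on $L$. If $L=0$ or $D=0$, then $P$ has at most one monomial and $\fnorm P=\mu$.

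Otherwise write $P=P_0+(-1)^{z_L}P_1$, where $P_0$ and $P_1$ depend on the first $L-1$ variables. One of them, say $Q$, has at most $2^{D-1}$ monomials. Since $Q(e)=(P(e,0)\pm P(e,1))/2$, we have $|Q(e)|\le\mu$ whenever $|e|\le D-1$. The restriction $R=P(\cdot,0)=P_0+P_1$ has at most $2^D$ monomials, and $|R(e)|\le\mu$ whenever $|e|\le D$. The two parts of $P$ are $Q$ and $R-Q$, so
\[
\fnorm P\le\fnorm R+2\fnorm Q\le\big((2L-1)^D+2(2L-1)^{D-1}\big)\mu\le(2L+1)^D\mu.\qedhere
\]
\end{proof}

In general, a sparse sign representation may need huge coefficients. The lemma shows that this freedom is useless once errors must be tolerated.

\begin{theorem}\label{thm:robust}
Let $h:\zo^N\to\zo$, let $C:\zo^N\to\zo^L$ be linear, and let $P:\zo^L\to\R$ have $\mon(P)\le2^D$ for an integer $D\ge0$. Suppose that for every $e$ with $|e|\le D$, the function $b\mapsto P(C(b)\oplus e)$ sign-represents $h$. Then
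\[
\wt(h)\le(2L+1)^{2D}.
\]
\end{theorem}
\begin{proof}
Let $Q(b)$ be the average of $P(C(b)\oplus e)$ over all $e$ with $|e|\le D$. Then $Q$ sign-represents $h$.For a fixed $e$, each monomial of $P$ becomes a monomial in $b$, up to sign. Hence $\fnorm Q\le\fnorm P$. On the other hand, for a fixed $b$ we are averaging at most $(L+1)^D$ numbers of the same sign. By Lemma~\ref{lem:ball}, one of them has absolute value at least $\fnorm P/(2L+1)^D$. So $|Q(b)|\ge\fnorm P/(2L+1)^{2D}$ for every $b$, and rescaling $Q$ gives the result.
\end{proof}

We can now show that inequality \eqref{eq:easy} has no converse.

\begin{theorem}\label{thm:main}
For every large $n$ there is a total function $f:\zo^n\to\zo$, computable in time polynomial in $n$, such that
\[
\signrank(F^\oplus_f)\le n^3\qquad\text{and}\qquad\signmon(f)\ge2^{\Omega(\sqrt n/\log^4n)}.
\]
\end{theorem}
\begin{proof}\ \\
\noindent\emph{Construction:}

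Let $m=2^a$ be large, let $N=T=\lfloor\sqrt m/3\rfloor$, and take $L$, $C$ and the maps $z\mapsto z^{(i)}$ from Proposition~\ref{prop:code}. An input to $f$ consists of
\begin{itemize}
\item a string $z\in\zo^L$;
\item for each $i\in[N]$ and $k\in[T]$, three bits $\sigma_{ik},\alpha_{ik},\beta_{ik}$, which define the bit $y_{ik}=\sel(\sigma_{ik},\alpha_{ik},\beta_{ik})$;
\item integers $w_1,\dots,w_N,\theta\in[0,2^{2N})$, written in binary.
\end{itemize}
We call the input \emph{valid} if
\begin{equation}\label{eq:valid}
\cut(z^{(i)})+\sum_{k=1}^Ty_{ik}=T\qquad\text{for every }i\in[N].
\end{equation}
On invalid inputs, $f=1$. On valid inputs, $f=1$ if and only if
\[
\sum_{i=1}^Nw_i\maj(z^{(i)})>\theta.
\]

The number of input bits is between $m$ and $O(a^4m)$. Given $n$, we take the largest $a$ for which it is at most $n$, and pad with variables that $f$ ignores. Padding changes neither of the two measures. We then have $m\le n$ and $m=\Omega(n/\log^4n)$.

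\medskip
\noindent\emph{Upper bound on the sign-rank:}

Consider the following function of the input:
\[
V=\sum_{i=1}^N\Big(\cut(z^{(i)})+\sum_{k=1}^Ty_{ik}-T\Big)^2.
\]
It is $0$ on valid inputs and at least $1$ on invalid ones. Each expression in parentheses has at most $|\calE|+4T+1\le am$ monomials, so $\mon(V)\le N(am)^2$. Each of $w_1,\dots,w_N,\theta$ is a linear combination of $2N$ input bits, and so has at most $2N+1$ monomials.

Let the players hold $x$ and $x'$, whose first components are $z$ and $z'$. With $B$ as in Proposition~\ref{prop:decoder}, define
\[
M(x,x')=2^{2N}V(x\oplus x')+\sum_{i=1}^Nw_i(x\oplus x')\,B(z^{(i)},z'^{(i)})-\theta(x\oplus x')-\frac12.
\]
If $x\oplus x'$ is invalid, then $M(x,x')>0$, because the sum over $i$ is non-negative and $\theta\le2^{2N}-1$.

If $x\oplus x'$ is valid, then the first term vanishes. By linearity $z^{(i)}\oplus z'^{(i)}=(z\oplus z')^{(i)}$, and by Proposition~\ref{prop:cut} and \eqref{eq:valid},
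\[
\delta\big((z\oplus z')^{(i)}\big)\le\cut\big((z\oplus z')^{(i)}\big)\le T<\sqrt m/2.
\]
Thus $B(z^{(i)},z'^{(i)})=\maj((z\oplus z')^{(i)})$ for every $i$, and $M(x,x')$ has the correct sign in this case too. Finally, for large $n$,
\[
\rank(M)\le N(am)^2+N(2N+1)(m+1)+(2N+1)=O(a^2m^{5/2})\le n^3.
\]

\medskip
\noindent\emph{Lower bound on the sign monomial complexity:}

Let $\phi$ sign-represent $f$ with $s$ monomials, and let $d=\lceil\log s\rceil+1$. Fix the padding arbitrarily, and fix $w_1,\dots,w_N,\theta$ to the values in Proposition~\ref{prop:halfspace}. Let $h$ be the resulting halfspace. Since $s2^{-d}<1$, Proposition~\ref{prop:selector} gives a $\sigma$ such that $\phi_\sigma(z,y)$ has at most $s$ monomials, each containing at most $d$ of the $y_{ik}$. If $(z,y)$ satisfies \eqref{eq:valid}, then $\phi_\sigma(z,y)$ is an average of values of $\phi$ at valid inputs. On all of these, $f$ equals
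\begin{equation}\label{eq:value}
h\big(\maj(z^{(1)}),\dots,\maj(z^{(N)})\big).
\end{equation}
So $\phi_\sigma(z,y)$ is positive if \eqref{eq:value} is $1$, and negative otherwise.

Next we average out $y$, using symmetrization \cite{MP69}. Call $z$ \emph{admissible} if $\cut(z^{(i)})\le T$ for all $i$. For an admissible $z$, choose each row $y_i=(y_{ik})_{k\in[T]}$ independently and uniformly among the strings of weight $T-\cut(z^{(i)})$. Then \eqref{eq:valid} always holds, and for $J\subseteq[T]$,
\[
\E\prod_{k\in J}y_{ik}=\binom{T-\cut(z^{(i)})}{|J|}\Big/\binom T{|J|}.
\]
This is a polynomial of degree $|J|$ in $\cut(z^{(i)})$. Expanding $\chi_J(y_i)=\prod_{k\in J}(1-2y_{ik})$, we see that $\E\,\chi_J(y_i)=K_J(\cut(z^{(i)}))$ for a polynomial $K_J$ of degree at most $|J|$.

In the expansion of $\phi_\sigma$, replace each monomial $\chi_S(z)\prod_i\chi_{J_i}(y_i)$ by
\[
\chi_S(z)\prod_{i=1}^NK_{J_i}\big(\cut(z^{(i)})\big),
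\]
and call the result $P$. This is a function on all of $\zo^L$, and by independence of the rows it equals $\E_y\,\phi_\sigma(z,y)$ at every admissible $z$. Hence its sign at admissible points is given by \eqref{eq:value}. As $\sum_i|J_i|\le d$ and each $z^{(i)}$ is linear in $z$, Proposition~\ref{prop:cut} gives
\[
\mon(P)\le s(am)^d\le(2am)^d\le2^D,\qquad\text{where }D=2ad.
\]

Suppose that $D\le T/a$, and let $z=C(b)\oplus e$ with $|e|\le D$. By Proposition~\ref{prop:code}, $\maj(z^{(i)})=b_i$ and $\delta(z^{(i)})\le D$ for all $i$. By Proposition~\ref{prop:cut}, $\cut(z^{(i)})\le aD\le T$. So $z$ is admissible and \eqref{eq:value} equals $h(b)$. Theorem~\ref{thm:robust} therefore applies, and
\[
2^{\Omega(N)}\le\wt(h)\le(2L+1)^{2D}=2^{O(aD)}.
\]
This gives $D=\Omega(\sqrt m/a)$. The same bound holds trivially if $D>T/a$. In both cases
\[
\log s\ge d-2=\Omega(\sqrt m/a^2)=\Omega(\sqrt n/\log^4n).\qedhere
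\]
\end{proof}

Checking \eqref{eq:valid} requires counting. If we certify the bound on the cut by a matching instead, then an incorrect certificate can be exposed by reading $O(\log n)$ bits, and we obtain a separation for rectangle covers. A \emph{1-rectangle} of a two-party function is a product set on which it equals $1$.

\begin{theorem}\label{thm:cover}
For every large $n$ there are a total function $g:\zo^n\to\zo$, computable in time polynomial in $n$, and a point $\omega\in g^{-1}(1)$ with the following properties.
\begin{enumerate}
\item[(a)] The 1-entries of $F^\oplus_g$ can be covered by $n^{O(1)}$ 1-rectangles.
\item[(b)] If $\phi:\zo^n\to\R$ vanishes on $g^{-1}(0)$ and $\phi(\omega)\ne0$, then $\mon(\phi)\ge2^{\Omega(\sqrt n/\log^3n)}$.
\end{enumerate}
\end{theorem}
\begin{proof}\ \\
\noindent\emph{Construction:}

Let $m=2^a$ be large and $T=2^{\lfloor a/2\rfloor-2}$, so that $\sqrt m/8\le T\le\sqrt m/4$. Name the edges in $\calE$ by distinct strings of length $\lceil\log|\calE|\rceil$. A \emph{certificate} $y$ lists a pointer $\pi(\ell)\in[T]$ for each $\ell\in\calE$, and a pointer $\rho(k)\in\zo^{\lceil\log|\calE|\rceil}$ for each $k\in[T]$.

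An input to $g$ consists of $z\in\zo^m$ and strings $\sigma,\alpha,\beta$, which specify each bit of $y$ through a selector. The input is \emph{valid} if
\[
\rho(\pi(\ell))=\ell\qquad\text{for every }\ell\in\calE\text{ with }c_\ell(z)=1.
\]
In this case $\pi$ is injective on the cut edges, so $\delta(z)\le\cut(z)\le T$. We set $g=1$ on invalid inputs and $g=\maj(z)$ on valid ones.

There are $O(a^2m)$ input bits. We pad as before, so that $m\le n$ and $m=\Omega(n/\log^2n)$. Let $y^*$ be the certificate in which every $\pi(\ell)$ is $1$ and every $\rho(k)$ is the zero string. Let $\omega$ be the input with $z=1^m$, $\sigma=0$, $\alpha=\beta=y^*$ and zero padding. It is valid, and $g(\omega)=1$.

\medskip
\noindent\emph{Upper bound:}

We describe $|\calE|+1$ deterministic protocols of cost $O(a)$. The protocol for an edge $\ell$ exchanges the bits that determine $c_\ell$ and $\pi(\ell)$, and then those that determine $\rho(\pi(\ell))$. It accepts if the validity condition fails at $\ell$. The last protocol computes $B$ on the players' first components, and accepts if the answer is $1$.

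If $x\oplus x'$ is invalid, then one of the edge protocols accepts. If it is valid, then none of them accepts, and the last protocol computes $g(x\oplus x')$ by Proposition~\ref{prop:decoder}. So the accepting transcripts of these protocols form a cover by $2^{O(a)}$ 1-rectangles.

\medskip
\noindent\emph{Lower bound:}

Fix the padding to zero and replace $\phi$ by $\phi^2$. This at most squares the number of monomials, so we may assume that $\phi\ge0$. Let $s=\mon(\phi)$ and $d=\lceil2\log s\rceil+1$. By Proposition~\ref{prop:uncertainty}, $\phi(1^m,\sigma,y^*,y^*)>0$ for at least a $1/s$ fraction of the strings $\sigma$. Since $s2^{-d}<1/s$, Proposition~\ref{prop:selector} lets us choose such a $\sigma$ for which each monomial of $\phi_\sigma(z,y)$ contains at most $d$ bits of $y$. As $\phi\ge0$, we have $\phi_\sigma(1^m,y^*)>0$.

For $z$ with $\cut(z)\le T$, choose a random certificate as follows. Take a uniformly random injection from the cut edges to $[T]$. Whenever it sends $\ell$ to $k$, set $\pi(\ell)=k$ and $\rho(k)=\ell$. Give all the other pointers their values in $y^*$. The result is always valid.

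Let $I_{\ell k}$ be the indicator that $\ell$ is sent to $k$. Any real function of a single pointer is an affine function of these indicators. So a monomial in at most $d$ bits of $y$ is a polynomial of degree at most $d$ in them. For distinct pairs $(\ell_1,k_1),\dots,(\ell_j,k_j)$, the product $\prod_iI_{\ell_ik_i}$ is zero if two pairs share a coordinate, and otherwise
\[
\E\prod_{i=1}^jI_{\ell_ik_i}=\frac{c_{\ell_1}(z)\cdots c_{\ell_j}(z)}{T(T-1)\cdots(T-j+1)}.
\]
By Proposition~\ref{prop:cut}, there is therefore a function $P:\zo^m\to\R$ with $\mon(P)\le s(am)^d\le2^{2ad}$ that equals $\E_y\,\phi_\sigma(z,y)$ whenever $\cut(z)\le T$.

At $z=1^m$ the random certificate is always $y^*$, so $P(1^m)>0$. If $|z|\le T/a$, then $\cut(z)\le T$ and $\maj(z)=0$. All the inputs in the average are then zeros of $g$, and $P(z)=0$. If we had $2ad\le T/a$, Lemma~\ref{lem:ball} would force $P$ to vanish identically. Hence $d>T/(2a^2)$, and $\log s=\Omega(\sqrt m/a^2)=\Omega(\sqrt n/\log^3n)$.
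\end{proof}

\section{Applications to Communication Complexity}

A parity decision tree for $f$ of depth $d$ yields a protocol for $F^\oplus_f$ of cost $2d$. Hatami, Hosseini and Lovett \cite{HHL18} proved a converse for deterministic computation: if $f$ is total and $F^\oplus_f$ has a protocol of cost $c$, then $f$ has a parity decision tree of depth $O(c^6)$. Our results rule out such a simulation in two other models.

The first is the unbounded-error model. Let $\mathbf U(F)$ be the least cost of a private-coin protocol for $F$ that is correct with probability strictly greater than $1/2$ on every input. Paturi and Simon \cite{PS86} proved that $\mathbf U(F)=\log\signrank(F)\pm O(1)$.

An unbounded-error parity decision tree for $f$ is a distribution over parity decision trees with the same correctness guarantee. Its random choices must be charged for, since otherwise one query suffices for every $f$. So we define the cost of a distribution supported on $r$ trees of depth at most $d$ to be $d+\log r$, and write $\mathbf U^\oplus(f)$ for the least cost.

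This measure is the sign monomial complexity in disguise. A tree of depth $d$ computes a function with at most $4^d$ monomials, so the acceptance probability minus $1/2$ is a sign representation with at most $r4^d+1$ monomials. Conversely, given a sign representation, we can query one of its monomials with probability proportional to the absolute value of its coefficient. Hence
\[
\tfrac12\log\signmon(f)-1\le\mathbf U^\oplus(f)\le\log\signmon(f)+1.
\]
For symmetric $f$, the results of \cite{AFK17} show that $\mathbf U^\oplus(f)$ and $\mathbf U(F^\oplus_f)$ agree up to polylogarithmic factors in $n$. For general $f$, Theorem~\ref{thm:main} gives:

\begin{corollary}\label{cor:upp}
There is an explicit total function $f:\zo^n\to\zo$ with
\[
\mathbf U(F^\oplus_f)\le3\log n+O(1)\qquad\text{and}\qquad\mathbf U^\oplus(f)=\Omega(\sqrt n/\log^4n).
\]
\end{corollary}

The second is the nondeterministic model. Let $\mathbf N(F)$ be the logarithm of the least number of 1-rectangles covering the 1-entries of $F$. Its query counterpart is the parity 1-certificate complexity $\mathbf C_1^\oplus(g)$ \cite{ZS10}. This is the least $c$ such that every point of $g^{-1}(1)$ lies in an affine subspace of codimension at most $c$ on which $g=1$.

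\begin{corollary}\label{cor:np}
There is an explicit total function $g:\zo^n\to\zo$ with
\[
\mathbf N(F^\oplus_g)=O(\log n)\qquad\text{and}\qquad\mathbf C_1^\oplus(g)=\Omega(\sqrt n/\log^3n).
\]
\end{corollary}
\begin{proof}
Take $g$ and $\omega$ from Theorem~\ref{thm:cover}. Part (a) gives the first bound. If $g=1$ on an affine subspace of codimension $c$ that contains $\omega$, then the indicator of this subspace has $2^c$ monomials and satisfies the hypotheses of part (b). This gives the second bound.
\end{proof}

The square root in both corollaries comes from the error tolerance in Proposition~\ref{prop:decoder}. We do not know whether it can be replaced by a linear function of $n$.

\end{document}
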